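\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Normality of non-classical interval exchanges by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-classical interval exchanges are the linear involutions given by recurrent train tracks with one switch. Gadre proved that the Rauzy expansion of almost every such exchange is normal, by way of a uniform distortion theorem that is also due to Avila and Resende.

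We give a short, self-contained proof of both theorems. The parameters that share an initial splitting sequence form a convex set, and the only measure estimate we need comes from shrinking this set linearly towards one of its points. Unique ergodicity of almost every exchange and ergodicity of the Rauzy map follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the typical behavior of Rauzy induction for non-classical interval exchanges. Such an exchange is drawn as two copies $I_+$ and $I_-$ of an interval with $d$ bands attached. In the classical case every band runs from one copy to the other. In the non-classical case each copy carries both ends of some band. These maps belong to the linear involutions of Danthony and Nogueira \cite{Dan-Nog}, and they arise as first return maps of non-orientable measured foliations.

The pattern of the bands is a generalized permutation $\pi$. Their widths obey one linear equation, so the normalized widths fill a convex polytope $W_\pi$ of dimension $d-2$. Rauzy induction assigns to each point of $W_\pi$ its \emph{expansion}, a directed path in a finite graph called the Rauzy diagram.

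\subsection{Keane's conjecture:}
Masur \cite{Mas} and Veech \cite{Vee} proved Keane's conjecture that almost every irreducible classical interval exchange is uniquely ergodic, and Masur also treated measured foliations. Both proofs rest on the recurrence of a renormalization. For non-classical exchanges, Boissy and Lanneau \cite{Boi-Lan} found the appropriate irreducibility condition, which we call \emph{strong irreducibility}. They deduced recurrence of Rauzy induction from the finiteness of the volume of strata of quadratic differentials.

\subsubsection{Kerckhoff's approach:}
Kerckhoff \cite{Ker} gave an elementary proof in the classical case; see also Yoccoz \cite{Yoc}. Each finite piece of an expansion has a non-negative matrix. A formula for the volume of a simplex shows that a column of this matrix is unlikely to grow much before it is added to another column. The columns of nearly maximal norm are then made more numerous, one at a time, until all columns are comparable. At such a moment any prescribed continuation has a definite probability.

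The volume formula does not apply to the polytopes $W_\pi$, and Gadre \cite{Gad} showed that Kerckhoff's growth estimate fails for them. He recovered it for the largest columns by computing the Jacobian along $W_\pi$, triangulating $W_\pi$, and covering the bad set by wedges in each simplex. A second comparison of simplices bounds the probability of a single split from below. Avila and Resende \cite[Theorem 4.2]{Avi-Res} obtained the resulting distortion theorem independently, on the way to exponential mixing. Kerckhoff's strategy was later adapted to veering triangulations in \cite{BDGGS}.

We give a simpler proof of the two main theorems of \cite{Gad}. Fix a strongly irreducible generalized permutation $\pi_0$ and put $W_0=W_{\pi_0}$. An \emph{attractor} of the Rauzy diagram is a non-empty set of nodes that no arrow leaves, in which any node can be reached from any other.

\begin{theorem}[Normality]\label{normality}
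For almost every $\x\in W_0$, the expansion of $\x$ is infinite, enters an attractor, and runs through every finite path of that attractor infinitely often.
\end{theorem}

A \emph{stage} is a finite path $s$ starting at $\pi_0$. Its \emph{cylinder} $P_s\subset W_0$ consists of the points whose expansion begins with $s$. If $s$ ends at $\pi$, then $P_s$ is the image of a projective linear map $f_s\colon W_\pi\to W_0$. The stage is \emph{$C$-uniformly distorted} if any two values of the Jacobian of $f_s$ have ratio at most $C$.

\begin{theorem}[Uniform Distortion]\label{uniform-distortion}
There is a constant $C>1$, depending only on $d$, such that for almost every $\x\in W_0$, infinitely many stages of the expansion of $\x$ are $C$-uniformly distorted. These stages can be required to end at any prescribed node of the attractor that the expansion enters.
\end{theorem}

In particular, almost every point of any cylinder has a later stage that is $C$-uniformly distorted. If $\pi_0$ lies in an attractor, as is assumed in \cite{Gad}, that stage can be taken to end at $\pi_0$.

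Our proof rests on the convexity of cylinders. For any $\p\in P_s$, the cylinder contains its dilated copy
\[
(1-\eps)\p+\eps P_s,
\]
and the measure of the copy is exactly $\eps^{d-2}$ times that of $P_s$, whatever the shape of $P_s$. Large columns belong to narrow bands. So for a suitable $\p$ and a fixed small $\eps$, the entire copy follows a prescribed sequence of splits among these bands, and afterwards no band is very narrow. This in turn keeps the large columns from growing much. One dilation therefore replaces both the growth estimate and the estimate for single splits. There are no triangulations and no volume formulas, and the proof of normality uses no Jacobian.

We retain from \cite{Ker,Yoc,Gad} the induction on the number of large columns, together with its combinatorial step, which is to move a small column into a critical position. Dilating a convex body towards a point is a familiar device in convex geometry, but we have not seen it used for Rauzy induction.

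\subsection{Outline of the paper:}
Sections~\ref{niem}--\ref{dynamics} give the definitions and prove the elementary facts that we need. The argument itself is Lemma~\ref{dilation}, Proposition~\ref{distribution} and Theorem~\ref{strong}, from which Theorems~\ref{normality} and~\ref{uniform-distortion} are read off in Section~\ref{sec-normality}. In Sections~\ref{sec-ue} and~\ref{sec-rauzy-map} we deduce unique ergodicity and ergodicity of the Rauzy map. Only these two applications rely on outside theorems.

\section{Non-classical interval exchanges and Rauzy induction}\label{niem}

Let $\A$ be an alphabet of $d$ letters. Cut two copies $I_+$ (the top) and $I_-$ (the bottom) of an interval $I=[0,L]$ into a total of $2d$ subintervals, called \emph{ends}. Each letter $\alpha$ labels two ends of equal length $\lambda_\alpha>0$. They form the \emph{band} $\alpha$, of \emph{width} $\lambda_\alpha$. The two lists of labels, read from left to right, make up the \emph{generalized permutation} $\pi$. Let $\A_\pm$ be the set of bands with both ends on $I_\pm$. We always assume that $\A_+$ and $\A_-$ are non-empty.

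The \emph{non-classical interval exchange} $T$ acts on $I_+\sqcup I_-$ in two steps. It first sends each end to the other end of its band, by a translation if the two lie on different sides and by a reflection otherwise. It then interchanges $I_+$ and $I_-$.

Write $|\lambda|=\sum_\alpha|\lambda_\alpha|$, and write $\lambda>0$ if all entries of $\lambda$ are positive. Set
\[
H_\pi=\Bigl\{\lambda\in\R^\A:\sum_{\alpha\in\A_+}\lambda_\alpha=\sum_{\alpha\in\A_-}\lambda_\alpha\Bigr\},
\qquad
W_\pi=\{\lambda\in H_\pi:\lambda>0,\ |\lambda|=1\}.
\]
The possible widths are the positive vectors of $H_\pi$. The \emph{configuration space} $W_\pi$ is convex, of dimension $d-2$.

\subsection{Rauzy induction:}
The rightmost end on each side is called \emph{critical}, and so is its band. Suppose that the critical bands $\alpha$ and $\beta$ satisfy $\lambda_\alpha>\lambda_\beta$. As in \cite{AGY}, we say that $\alpha$ \emph{wins} and $\beta$ \emph{loses}. A \emph{split}, or step of Rauzy induction, shortens both intervals from the right by $\lambda_\beta$ and passes to the first return map of $T$.

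In a split, the critical end of $\beta$ disappears and the critical end of $\alpha$ is shortened. The other end of $\alpha$ is cut into an end of $\alpha$ and an end of $\beta$. The end of $\beta$ is the right-hand piece if the ends of $\alpha$ lie on different sides, and the left-hand piece otherwise. All other ends stay where they are. Note that \emph{the winner remains critical}.

The new data $(\pi',\lambda')$ satisfy $\lambda=E\lambda'$, where $E$ is the identity matrix with an extra $1$ in position $(\alpha,\beta)$. Both sides lose the same length, so $EH_{\pi'}=H_\pi$. Thus $H_{\pi'}$ is a hyperplane containing a positive vector, and $\pi'$ is again non-classical.

\subsection{Rauzy diagram:}
The nodes of the Rauzy diagram are the generalized permutations on $\A$. There is one arrow $\pi\to\pi'$ for each split that occurs for some widths. We write $h$ for the number of nodes. Paths are directed and may be empty. The \emph{expansion} of $(\pi,\lambda)$ is the path traced by repeated splitting.

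A finite path $\gamma$ from $\pi$ to $\pi'$, with successive matrices $E_1,\dots,E_n$, has matrix $Q_\gamma=E_1\cdots E_n$, and $Q_\gamma H_{\pi'}=H_\pi$. By induction on $n$, the expansion of $(\pi,\lambda)$ begins with $\gamma$ if and only if $Q_\gamma^{-1}\lambda>0$. In that case $Q_\gamma^{-1}\lambda$ is the vector of widths after $\gamma$.

\section{Irreducibility}\label{irreducibility}

A \emph{breakpoint} is a point of $I_+$ or $I_-$ that separates two adjacent ends. Its position is the sum of the lengths of the ends to its left, which we regard as a linear form on $H_\pi$.

\begin{definition}
A generalized permutation $\pi$ is \emph{strongly irreducible} if there is a vector $\tau\in H_\pi$, with entries of any sign, at which all top breakpoints are positive and all bottom breakpoints are negative.
\end{definition}

The vector $\tau$ is the imaginary part of a suspension datum. By \cite[Theorem 3.2]{Boi-Lan}, its existence is equivalent to the combinatorial condition called irreducibility there and strong irreducibility in \cite{Gad}. The next two lemmas are standard (compare \cite[Section 4]{Boi-Lan} and \cite[Section 4]{Yoc}), and we include their proofs.

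\begin{lemma}\label{closed}
If $\pi$ is strongly irreducible and $\pi\to\pi'$ is an arrow, then $\pi'$ is strongly irreducible.
\end{lemma}

\begin{proof}
By symmetry, let the winner $\alpha$ be critical on top, and let $\beta$ be the loser. Put $\tau'=E^{-1}\tau$. Then $\tau'_\alpha=\tau_\alpha-\tau_\beta$ is the value at $\tau$ of the last bottom breakpoint minus the last top breakpoint, so $\tau'_\alpha<0$. Breakpoints that survive the split keep their values. The only new one lies inside the non-critical end $[a,b]$ of $\alpha$. If this end is on the bottom, the new value is $a(\tau)+\tau'_\alpha<0$. If it is on top, the new value is $b(\tau)-\tau'_\alpha>0$.
\end{proof}

Call a positive $\lambda\in H_\pi$ \emph{generic} if every integer linear form that vanishes at $\lambda$ vanishes on $H_\pi$. Almost every point of $W_\pi$ is generic, and splitting preserves this property.

\begin{lemma}\label{critical}
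If $\pi$ is strongly irreducible and $\lambda$ is generic, then the expansion is infinite, every band loses infinitely often, and all widths tend to zero.
\end{lemma}

\begin{proof}
A top breakpoint and a bottom breakpoint never have the same position, because their difference is an integer form that is positive at $\tau$. In particular the critical widths differ. By Lemma~\ref{closed} this persists after each split, so the expansion is infinite.

Each split shortens $I$ by the width of the loser, so the widths of the successive losers tend to zero. Hence a band that loses infinitely often has width tending to zero. Suppose that the set $\B$ of the remaining bands is non-empty. After discarding finitely many splits, no band of $\B$ ever loses. Such a band is never critical, for otherwise it would win forever and the widths of the losers would stay fixed. So the ends of the bands in $\B$ never move, while the total length of the other ends tends to zero. The former therefore tile $[0,L_\infty]$ on both sides, where $L_\infty>0$ is the limiting length of $I$. Then both sides have a breakpoint at $L_\infty$, a contradiction.
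\end{proof}

\section{Dynamics}\label{dynamics}

Let $\ell$ be Lebesgue measure on $W_0$. For a stage $s$ and $\x\in W_0$, put $\lambda^s(\x)=Q_s^{-1}\x$. The cylinder of $s$ is
\[
P_s=\{\x\in W_0:\lambda^s(\x)>0\}.
\]
Two cylinders are disjoint unless one stage extends the other. We write $s\gamma$ for $s$ followed by a path $\gamma$.

The \emph{height} $q_\alpha(s)$ of the band $\alpha$ is the sum of the entries in column $\alpha$ of $Q_s$. When $\alpha$ wins and $\beta$ loses, the only changes in heights and widths are
\begin{equation}\label{update}
q_\beta\mapsto q_\beta+q_\alpha,\qquad \lambda_\alpha\mapsto\lambda_\alpha-\lambda_\beta .
\end{equation}
So heights never decrease, and a split at most doubles the largest height. For $\x\in P_s$ we have $\sum_\alpha q_\alpha(s)\lambda^s_\alpha(\x)=|\x|=1$, and hence
\begin{equation}\label{area}
q_\alpha(s)\,\lambda^s_\alpha(\x)\le 1\qquad\text{for every }\alpha\in\A .
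\end{equation}

A stage is \emph{$C$-distributed} if any two of its heights have ratio at most $C$. The following observation from \cite{Gad} serves only to put our conclusion in the form of Theorem~\ref{uniform-distortion}.

\begin{lemma}\label{jacobian}
A $C$-distributed stage is $C^{d-1}$-uniformly distorted.
\end{lemma}

\begin{proof}
Let $s$ end at $\pi$ and write $Q=Q_s$, so that $f_s(\y)=Q\y/|Q\y|$. For measurable $Y\subset W_\pi$, the map $Q$ sends $\{r\y:\y\in Y,\ 0<r<1/|Q\y|\}$ onto $\{r\x:\x\in f_s(Y),\ 0<r<1\}$. As a linear map $H_\pi\to H_{\pi_0}$, it multiplies volume by a constant. Integrating in $r$ shows that the Jacobian of $f_s$ is a constant multiple of $|Q\y|^{-(d-1)}$. Finally, $|Q\y|=\sum_\alpha q_\alpha(s)y_\alpha$ lies between the smallest and the largest height.
\end{proof}

\section{Measure theory}

Say that a band \emph{plays} in a path if it wins or loses somewhere along it.

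\begin{lemma}[Dilation]\label{dilation}
Fix a finite path $\gamma$ starting at a node $\pi$, and a number $K\ge1$. The following holds for all $\eps>0$ below a threshold that depends only on $\gamma$ and $K$. Let $s$ be a stage ending at $\pi$ and let $m>0$. Suppose that, at $s$, every band has height at most $Km$ and every band that plays in $\gamma$ has height at least $m$. Then the set
\[
X=\{\x\in P_{s\gamma}:\lambda^{s\gamma}_\alpha(\x)\ge\eps/m\text{ for all }\alpha\in\A\}
\]
satisfies $\ell(X)\ge\eps^{d-2}\,\ell(P_s)$.
\end{lemma}

\begin{proof}
Let $n$ be the length of $\gamma$. Fix $\uu\in W_\pi$ whose expansion begins with $\gamma$, and let $b>0$ be the smallest entry of $Q_\gamma^{-1}\uu$. These choices do not depend on $s$. Put $\p=Q_s\uu/|Q_s\uu|\in W_0$. Since $|Q_s\uu|\le Km$, every entry of $\lambda^{s\gamma}(\p)=Q_\gamma^{-1}\uu/|Q_s\uu|$ is at least $b/(Km)$.

Now let $\x\in P_s$. By \eqref{area}, the entries of $\lambda^s(\x)$ at the playing bands lie in $(0,1/m]$. The matrix $Q_\gamma^{-1}$ performs $n$ subtractions among these entries and leaves the other entries, which are positive, alone. So every entry of $\lambda^{s\gamma}(\x)$ is at least $-2^n/m$.

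The point $\x'=(1-\eps)\p+\eps\x$ lies in $W_0$ by convexity. By linearity, for every $\alpha$,
\[
\lambda^{s\gamma}_\alpha(\x')\ \ge\ \frac1m\Bigl((1-\eps)\frac bK-2^n\eps\Bigr)\ \ge\ \frac{\eps}{m},
\]
provided that $\eps$ is small in terms of $b$, $n$ and $K$. Thus $X$ contains $(1-\eps)\p+\eps P_s$, which has measure $\eps^{d-2}\ell(P_s)$.
\end{proof}

\section{Distribution of the heights}

\begin{proposition}\label{distribution}
There are constants $c>0$ and $C_1>1$, depending only on $d$, with the following property. Let $s$ be a stage with largest height $m$. Then $s$ has a family of extensions whose cylinders are disjoint and have total measure at least $c\,\ell(P_s)$, and whose heights all lie in $[m,C_1m]$.
\end{proposition}

\begin{proof}
At any extension of $s$, call a band \emph{tall} if its height is at least $m$, and \emph{short} otherwise. Tall bands stay tall. For $K\ge1$, choose $\eps=\eps(K)\le1/K$ so that Lemma~\ref{dilation} holds for each of the finitely many paths of length less than $h$.

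\begin{claim}
Let $t$ be an extension of $s$ that has a short band and whose heights are at most $Km$. Then a proportion at least $\eps^{d-2}$ of $P_t$ is covered by disjoint cylinders of extensions of $t$ that have more tall bands than $t$ and heights at most $2m/\eps$.
\end{claim}

By Lemmas~\ref{closed} and~\ref{critical}, some path leads from the last node of $t$ to a node where one of the short bands of $t$ is critical. Let $\gamma$ be a shortest such path. Its length is less than $h$, and only tall bands play in it. Apply Lemma~\ref{dilation} to $t$ and $\gamma$, and follow the expansion of a generic point $\x$ of the resulting set $X$. At $t\gamma$ the tall bands are those of $t$, and
\begin{equation}\tag{$*$}\label{star}
\text{a short band is critical, and every tall band has width at least }\eps/m .
\end{equation}
By \eqref{area}, all heights are at most $m/\eps$ whenever \eqref{star} holds.

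Suppose that \eqref{star} holds and that the next split creates no new tall band. Then the winner is short, because a tall winner would make the short critical band tall, by \eqref{update}. The winner stays short and critical, and no other width changes. So \eqref{star} still holds.

This cannot go on forever, since the sum of the heights grows by at least $1$ at every split. Hence the expansion of $\x$ has a first stage $t(\x)$ with more tall bands than $t$. The stage before it satisfies \eqref{star}, so the heights at $t(\x)$ are at most $2m/\eps$. None of the stages $t(\x)$ properly extends another, and their cylinders cover almost all of $X$. This proves the claim.

The stage $s$ has a tall band and satisfies the height bound with $K_1=1$. Put $K_{j+1}=2/\eps(K_j)$, so that $K_{j+1}>K_j$. Apply the claim to $s$, then to each resulting stage that still has a short band, and so on. After at most $d-1$ rounds all bands are tall. The proposition follows with $C_1=K_d$ and $c=\prod_{j<d}\eps(K_j)^{d-2}$.
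\end{proof}

\section{Normality}\label{sec-normality}

Put $C_2=2^hC_1$. Say that a finite path $\gamma$ is \emph{available} to $\x$ if its first node can be reached from every node in the expansion of $\x$.

\begin{theorem}[Strong Normality]\label{strong}
For almost every $\x\in W_0$ and every path $\gamma$ available to $\x$, the expansion of $\x$ has infinitely many $C_2$-distributed stages that are immediately followed by $\gamma$.
\end{theorem}

\begin{proof}
Fix $\gamma$ and an integer $N$. Let $Z$ be the set of generic $\x$ to which $\gamma$ is available, but for which $\gamma$ follows no $C_2$-distributed stage of length at least $N$. There are countably many pairs $(\gamma,N)$, so it suffices to show that $\ell(Z)=0$. Choose $\eps$ so that Lemma~\ref{dilation} holds with $K=C_1$ for all paths $\eta\gamma$ in which $\eta$ has length less than $h$.

Let $s$ be a stage of length at least $N$, and let $t$ be one of the extensions from Proposition~\ref{distribution}. If the first node of $\gamma$ cannot be reached from the last node of $t$, then $P_t$ misses $Z$. Otherwise, join the two nodes by a path $\eta$ of length less than $h$. The stage $t\eta$ is $C_2$-distributed, so $P_{t\eta\gamma}$ misses $Z$, and Lemma~\ref{dilation} gives $\ell(P_{t\eta\gamma})\ge\eps^{d-2}\ell(P_t)$. Summing over $t$, we get
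\begin{equation}\label{hole}
\ell(Z\cap P_s)\le(1-c\,\eps^{d-2})\,\ell(P_s).
\end{equation}

Let $Z_n$ be the union of the cylinders of length $n$ that meet $Z$. Every generic point outside $Z$ lies in a cylinder that misses $Z$, so the sets $Z_n$ decrease to $Z$ up to a null set. For $n\ge N$, \eqref{hole} gives $\ell(Z)\le(1-c\,\eps^{d-2})\ell(Z_n)$. Letting $n\to\infty$ yields $\ell(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{normality} and~\ref{uniform-distortion}]
Let $\x$ be a generic point that satisfies Theorem~\ref{strong}. Its expansion is infinite by Lemma~\ref{critical}. Let $\mathcal R$ be the set of nodes that it visits infinitely often. Each node of $\mathcal R$ can be reached from every node of the expansion. So every finite path starting in $\mathcal R$ is available to $\x$, occurs infinitely often, and therefore stays in $\mathcal R$. Hence $\mathcal R$ is an attractor, and Theorem~\ref{normality} follows.

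Taking $\gamma$ to be the empty path at a node of $\mathcal R$ gives infinitely many $C_2$-distributed stages that end at this node. By Lemma~\ref{jacobian}, Theorem~\ref{uniform-distortion} holds with $C=C_2^{\,d-1}$.
\end{proof}

\begin{remark}
If $\pi_0$ is not strongly irreducible, Theorem~\ref{normality} still holds for almost every $\x$ whose expansion reaches a strongly irreducible node. Indeed, there are only countably many stages $s$ that end at such a node, and each map $f_s$ preserves null sets.
\end{remark}

\section{Unique ergodicity}\label{sec-ue}

Here we use a result of Boissy and Lanneau \cite[Theorem B and Proposition 4.2]{Boi-Lan}: if $\pi$ is strongly irreducible, then for almost every $\lambda\in W_\pi$ the map $T$ is minimal, meaning that its infinite forward orbits are dense in $I_+\sqcup I_-$. Reversing the orientation of $I_-$ turns $T$ into an ordinary interval exchange. So when $T$ is minimal, all sufficiently long orbit segments meet any given open interval.

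The exchange obtained after a path $\gamma$ is a first return map of $T$. Let $\widehat Q_\gamma$ be the $2d\times2d$ matrix that counts the visits of each new end to each old end before its return. It depends only on $\gamma$. The two rows of a band, when added, give the corresponding entries of $Q_\gamma$, so the return times are the column sums of $Q_\gamma$. For generic widths these tend to infinity, by Lemma~\ref{critical}. Following the expansion of a generic minimal exchange, we find for each strongly irreducible $\pi$ a path $\gamma_\pi$ from $\pi$ such that $\widehat Q_{\gamma_\pi}$ and $Q_{\gamma_\pi}$ have positive entries.

\begin{theorem}\label{ue}
For almost every $\x\in W_0$, the exchange $T$ is uniquely ergodic.
\end{theorem}

\begin{proof}
We may assume that $\x$ is generic, that $T$ is minimal, and, by Theorem~\ref{normality}, that some $\gamma_\pi$ occurs infinitely often in the expansion. Let $D$ be the largest entry of $\widehat Q_{\gamma_\pi}$, and consider a stage that is followed by $\gamma_\pi$. The images of its $2d$ ends before their first return are intervals, which we call floors. They partition $I_+\sqcup I_-$ up to finitely many points. Let $F$ be their number.

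An invariant probability measure has no atoms, by minimality. The masses that it gives to the $2d$ ends form the image of a non-negative vector under $\widehat Q_{\gamma_\pi}$, so any two of them have ratio at most $D$. Thus every floor has mass between $1/(DF)$ and $D/F$. Any two invariant probability measures $\mu$ and $\nu$ therefore satisfy $\mu\le D^2\nu$ on floors. The lengths of the floors tend to zero along these stages, so the inequality holds on all intervals, and hence on all Borel sets. Distinct ergodic measures are mutually singular, so there is only one invariant probability measure.
\end{proof}

\section{Rauzy map on the parameter space}\label{sec-rauzy-map}

Let $\mathcal R$ be an attractor made of strongly irreducible nodes. The \emph{Rauzy map} $(\pi,\lambda)\mapsto(\pi',\lambda'/|\lambda'|)$ is defined almost everywhere on $\bigsqcup_{\pi\in\mathcal R}W_\pi$.

\begin{theorem}
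The Rauzy map is ergodic with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
Let $S$ be an invariant set of positive measure, and choose $\pi_0\in\mathcal R$ with $\ell(S\cap W_0)>0$. Non-negative invertible matrices do not expand the Hilbert metric on the positive cone. A positive matrix contracts it by a factor less than $1$ and has image of finite diameter \cite{Bir}. Since $\gamma_{\pi_0}$ occurs infinitely often in almost every expansion, the cylinders around almost every point shrink to that point. By the martingale convergence theorem, the proportion of $S$ in the cylinders around almost every $\x\in S\cap W_0$ tends to $1$.

Fix $\pi\in\mathcal R$. By Theorem~\ref{uniform-distortion}, there are thus $C$-uniformly distorted stages $s$ ending at $\pi$ for which $\ell(P_s\setminus S)/\ell(P_s)$ is arbitrarily small. By invariance, $f_s$ maps $W_\pi\setminus S$ onto $P_s\setminus S$, so the proportion of $W_\pi$ outside $S$ is at most $C$ times this ratio. Hence $S$ has full measure in $W_\pi$.
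\end{proof}

\end{document}
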